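\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\pa}{\partial}
\newcommand{\opa}{\overline\pa}
\newcommand{\ol}{\overline}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{center}
{\LARGE A sharp Levi condition for the $\opa$ operator\\[2mm] and its Cauchy problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
On the sublevel sets of a smooth proper function in a Stein manifold, the $\opa$ equation is solvable in degree $q$, with closed range in degree $q+1$, if and only if the Levi form of the level sets is nowhere nondegenerate with exactly $q$ negative eigenvalues. We prove this, apply it to the Cauchy problem, and give examples.
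\end{abstract}

\section{Introduction}

This paper asks which Levi forms obstruct the $\opa$ equation in a given degree. Let $Y$ be a Stein manifold of dimension $n$ and let $M=\{r=0\}$ be a real hypersurface in $Y$, where $r$ is smooth and $dr\ne0$ on $M$. Put $\Omega=\{r<0\}$ and $D=\Omega\cup M$. The Dolbeault groups
$$H^{p,q}(\Omega)=\frac{\{f\in\mathcal C^\infty_{(p,q)}(\Omega)\mid\opa f=0\}}{\opa\,\mathcal C^\infty_{(p,q-1)}(\Omega)}$$
are formed with no condition at the boundary. Such a group is Hausdorff precisely when its denominator is closed.

The Cauchy problem of Andreotti and Hill \cite{AH} asks for a solution of the $\opa$ equation on $D$ with prescribed tangential values on $M$. After a suitable extension of these values has been subtracted, one is given a $\opa$-closed $(p,s)$-form $f$ on $Y$ with support in $D$, and has to solve
\begin{equation}\label{cauchy}
\opa u=f\ \text{ in }Y,\qquad \operatorname{supp}u\subset D.
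\end{equation}
For smooth forms the obstruction lies in the group $H^{p,s}(D,\mathcal I)$ of \cite{AH}. For forms with hyperfunction coefficients it lies in $H^{p,s}_D(Y)$, the cohomology with support in $D$ of the sheaf of holomorphic $p$-forms. Likewise, if $M$ is real analytic, $H^{p,q+1}_M(Y)$ is the hyperfunction cohomology of the tangential operator $\opa_M$ in degree $q$ \cite{PW}. Since $Y$ is Stein, we have
\begin{enumerate}
\item[(i)] $H^{p,s}_D(Y)\simeq H^{p,s-1}(Y\setminus D)$ for $s\ge2$,
\item[(ii)] $H^{p,q+1}_M(Y)\simeq H^{p,q}(\Omega)\oplus H^{p,q}(Y\setminus D)$ for $q\ge1$.
\end{enumerate}
We use these isomorphisms to topologize the groups on the left. Everything thus depends on the Dolbeault groups of the two sides of $M$.

We say that a point $x$ has {\it index $q$} for $r$ if $dr(x)\neq0$ and the Levi form of $r$, on the complex tangent space of the level set through $x$, is {\it nondegenerate} with exactly $q$ negative eigenvalues. A degenerate point has no index. Two facts are classical.
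\begin{enumerate}
\item[(iii)] A point of index $q$ on $M$ obstructs local solvability on $\Omega$ in degree $q$ \cite{AN}, \cite{AH}, \cite{AFN}. This is the Hans Lewy phenomenon.
\item[(iv)] Let $D$ be compact and let $M$ satisfy condition $Z(q)$: at each point the Levi form has at least $n-q$ positive or at least $q+1$ negative eigenvalues. Then $H^{p,q}(\Omega)$ is finite dimensional \cite{AG}, \cite{H}, and hence zero \cite{L}.
\end{enumerate}

The Levi forms which fall under neither statement are all degenerate. Brinkschulte and Hill \cite{BH} drew attention to how little is known about the Cauchy problem in that case. They obtained vanishing theorems for a weakly pseudoconvex $M$ cut off by a level set of a pluriharmonic function. For compact $D$, Eastwood and Vigna Suria \cite{ES} characterized vanishing in {\it all} degrees $\ge q$. For a single degree there are sufficient conditions in the $L^2$ theory, from Shaw's work on annuli \cite{Sh} to the weak $Z(q)$ condition of Harrington and Raich \cite{HR1}; see also \cite{HR2}, \cite{CHR}. These require each component of $M$ to keep to one of the two alternatives in (iv), in non-strict form. We know of no earlier necessary and sufficient Levi condition for a single degree $q<n-1$.

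We show that, along a family of level sets, the Lewy phenomenon is the only obstruction. Let $\varphi$ be any smooth function on an open subset of a Stein manifold, with $\{\varphi\le t\}$ compact for $t<b$, and put $\Omega_t=\{\varphi<t\}$. Then, for $1\le q\le n-1$ (Corollary \ref{equiv}),
$$\begin{array}{c}\varphi\text{ has no point of index }q\\ \text{in }\{a<\varphi<b\}\end{array}
\ \Longleftrightarrow\
\begin{array}{c}H^{p,q}(\Omega_t)=0\text{ and }H^{p,q+1}(\Omega_t)\\ \text{is Hausdorff, for all }a<t\le b.\end{array}$$
Nothing is assumed at the degenerate points, and a connected level set may contain points of index smaller than $q$ as well as points of index larger than $q$. For a bounded strictly starshaped domain in $\C^n$, the condition on the boundary alone is necessary and sufficient. The vanishing statement also holds for domains cut off by a pluriharmonic function (Theorem \ref{main}). It therefore applies to the Cauchy problem and to $\opa_M$, for Levi forms of any signature (Corollary \ref{tang}).

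The proof starts from Laufer's idea \cite{L} of letting holomorphic differential operators act on cohomology (see also \cite{BHN}). By a quantitative form of Bernstein's inequality \cite{Bs}, operators of order $k$ produce about $k^n$ independent classes from a single nonzero one. A Morse inequality in the spirit of Demailly \cite{De} and Berman \cite{Bm} shows that, without points of index $q$, there is room for only about $k^{n-1/4}$ classes at frequency $k$. We compare the two counts across a thin band of level sets.

Regularity up to the boundary is a separate matter. Our solutions are not claimed to be smooth up to $M$, so we do not determine the groups $H^{p,s}(D,\mathcal I)$. We also leave open whether the absence of points of index $q$ on a compact $M$ alone always gives $H^{p,q}(\Omega)=0$. Section 3 shows that it does not give the full conclusion above.

\section{The main results}

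In this section $X$ is a connected Stein manifold of dimension $n\ge2$, and $0\le p\le n$, $1\le q\le n-1$. Let $g$ be a pluriharmonic function on $X$, let $r$ be a smooth real function on the Stein open set $Y=\{g<0\}$, and put
$$M=\{z\in Y\mid r(z)=0\},\qquad \Omega=\{z\in Y\mid r(z)<0\},\qquad D=\Omega\cup M.$$
We assume that $dr\ne0$ on $M$ and that $M$ is relatively compact in $X$. Nothing is required along the edge $\ol M\cap\{g=0\}$. The choice $g\equiv-1$ gives $Y=X$ and a compact $M$. The letters $c,C$ denote positive constants which may change from line to line.

We begin with the necessary condition. It is in substance known, and the proof follows the method of \cite{AFN}.

\begin{theorem}\label{nec}
Let $G\subset X$ be an open set which, near one of its boundary points, has a smooth defining function for which that point has index $q$. Then $H^{p,q}(G)\neq0$ or $H^{p,q+1}(G)$ is not Hausdorff.
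\end{theorem}

{\it Proof.} Suppose not, and let $K\subset G$ be compact. By the open mapping theorem, each $f\in\mathcal C^\infty_{(p,q)}(G)$ can be written as $f'+\opa u$, where on $K$ the form $f'$ is bounded by a seminorm of $\opa f$, and $u$ by a seminorm of $f$. Hence there are continuous seminorms such that
\begin{equation}\label{apriori}
\Big|\int f\wedge\phi\Big|\le\|f\|\,\sup|\opa\phi|+\|\opa f\|\,\sup|\phi|
\end{equation}
for all smooth $(n-p,n-q)$-forms $\phi$ supported in $K$.

Choose holomorphic coordinates $\zeta=(z,w)$ at the given point, with $z=(z',z'')\in\C^q\times\C^{n-1-q}$ and $w=x+iy$, in which $G=\{\sigma<0\}$ and
$$\sigma=x-|z'|^2+|z''|^2+O(|(z,y)|^3),$$
the remainder being independent of $x$. Fix a small $a>0$. Let $\theta$ be a cutoff function supported in $\{|\zeta|<2a\}$ and equal to $1$ on $\{|\zeta|\le a\}$. Let $\chi$ be a smooth function on $\mathbb R$ whose derivative has integral $1$ and support in $[-a^2/8,-a^2/16]$. Write $d\zeta_1\wedge\dots\wedge d\zeta_n=\alpha\wedge\alpha'$, where $\alpha$ consists of the first $p$ factors, and set
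\begin{align*}
f_\tau&=\theta\,e^{\tau(w+w^2-2|z'|^2)}\,\alpha\wedge d\ol z'_1\wedge\dots\wedge d\ol z'_q,\\
\phi_\tau&=\theta\,e^{\tau(-w+w^2-2|z''|^2)}\,\alpha'\wedge\opa\chi(\sigma)\wedge d\ol z''_1\wedge\dots\wedge d\ol z''_{n-1-q}.
\end{align*}
Both forms are $\opa$-closed for $|\zeta|<a$, and the $\phi_\tau$ are supported in a fixed compact subset of $G$. The two phases have real parts $\pm\sigma+2\sigma^2-|\zeta|^2+O(|\zeta|^3)$. On the respective supports in $G$, these are at most $-|\zeta|^2/2$ and $a^2/4-|\zeta|^2/2$. So the right side of (\ref{apriori}) is $O(\tau^Ce^{-\tau a^2/4})$ as $\tau\to\infty$.

The integral on the left is a nonzero constant times
$$\int\!\!\int\chi'(t)\,e^{-2\tau|z|^2}\Big(\int_{\{w\,\mid\,\sigma(z,w)=t\}}\theta^2e^{2\tau w^2}dw\Big)\,dt\,dV(z).$$
Here $x=O(a^2)$, so the part outside $\{|z|\le a/2,\ |y|\le a/2\}$ is exponentially small. Inside this set $\theta=1$, and Cauchy's theorem moves the path to the imaginary axis with an exponentially small error. The left side of (\ref{apriori}) is therefore asymptotic to $c\,\tau^{-n+1/2}$, a contradiction.\hfill$\square$\\

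Our main result goes in the opposite direction.

\begin{theorem}\label{main}
Assume that $M$ has a neighborhood $U$ in $Y$ such that $r$ has no point of index $q$ in $U\cap\Omega$. Then
$$H^{p,q}(\Omega)=0.$$
If $Y=X$, then in addition $H^{p,q+1}(\Omega)$ is Hausdorff.
\end{theorem}

The proof needs some preparation. Since $\Lambda^pT^*X$ is a direct summand of a trivial holomorphic bundle, it suffices to treat $p=0$. Let $\mathcal D$ be the algebra of holomorphic differential operators on $X$. It acts on $(0,j)$-forms, coefficientwise in holomorphic coordinates, and this action commutes with $\opa$. For $k\ge1$ put
$$N_k=\big\lfloor k^n/\sqrt{(2n)!}\,\big\rfloor+1 .$$
The first lemma is obtained by keeping track of the constants in Joseph's proof of Bernstein's inequality (see \cite[Chapter 9]{Co}).

\begin{lemma}\label{bern}
There are families $\mathcal P_k$, $k\geq1$, of at most $C^k$ elements of $\mathcal D$ with the following properties.
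\begin{enumerate}
\item Each member of $\mathcal P_k$ is a product of at most $Ck$ factors $k^{-1}V+\lambda b$. Here $|\lambda|\le C$, and $V$ and $b$ belong to fixed finite sets of holomorphic vector fields and functions on $X$.
\item For every linear functional $\ell$ on $\mathcal D$, the matrix $(\ell(QR))_{Q,R\in\mathcal P_k}$ has at least $N_k$ singular values $\ge C^{-k}|\ell(1)|$.
\end{enumerate}
\end{lemma}

{\it Proof of the Lemma.} First let $X=\C^n$ and $\xi_i=k^{-1}\pa/\pa z_i$. Let $\mathcal W_l$ be the Hilbert space which has the words of length $\le l$ in the letters $z_i,\xi_i$ as an orthonormal basis. We take for $\mathcal P_k$ the words of length $\le3k$. Suppose that the bilinear form $\ell(QR)$ on $\mathcal W_{3k}$ equals $\beta_0+\beta_1$, with $\operatorname{rank}\beta_0<N_k$. We must show that $|\ell(1)|\le C^k\|\beta_1\|$.

For $Q,R\in\mathcal W_{2k}$ write $Q=Q_0+Q_1$ and $R=R_0+R_1$, where $Q_0$ and $R_0$ are the orthogonal projections onto the intersections of $\mathcal W_{2k}$ with the left and the right kernel of $\beta_0$. Then $Q_1$ and $R_1$ range over spaces of dimension $<N_k$. Since $(N_k-1)^2<\binom{k+2n}{2n}$, there is an operator
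$$P=\sum_{|\alpha|+|\alpha'|\le k}c_{\alpha\alpha'}z^\alpha\xi^{\alpha'},$$
with all $|c_{\alpha\alpha'}|\le1$ and some $c_\mu=1$, such that $\ell(Q_1PR_1)=0$ for all $Q,R$. For all words $Q,R$ of length $\le2k$ it follows that
\begin{equation}\label{qpr}
|\ell(QPR)|=|\beta_1(QP,R_0)+\beta_1(Q_0,PR_1)|\le C^k\|\beta_1\|.
\end{equation}

Identify an operator, written with the $z_i$ on the left, with a polynomial in $y=(z,\xi)$. Then $k[\xi_i,P]$ and $k[P,z_i]$ correspond to $\pa P/\pa z_i$ and $\pa P/\pa\xi_i$, while $z_iP$ and $P\xi_i$ correspond to the ordinary products. Taylor's formula
$$1=\sum_{|\mu+\nu|\le k}\frac{(-y)^\nu}{\mu!\,\nu!}\,\pa_y^{\mu+\nu}P(y)$$
thus expresses $1$ as a linear combination of the operators $QPR$ in (\ref{qpr}). The absolute values of the coefficients add up to at most $\sum_\nu(2k)^{|\mu+\nu|}/\mu!\nu!\le e^{8nk}$. This gives the required bound. Note that $\ell$ was only evaluated on words of length $\le6k$.

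For general $X$, call a holomorphic function $\Delta$ admissible if there are holomorphic functions $z_1,\dots,z_n$ and vector fields $V_1,\dots,V_n$ on $X$ with $V_iz_j=\Delta\delta_{ij}$. By Cramer's rule, every holomorphic multiple of a determinant $\det(Z_iz_j)$, with $Z_i$ holomorphic vector fields, is admissible. By Cartan's Theorem B such a determinant can be chosen nonzero on a given closed discrete set. Induction on the dimension of the common zero set yields $n+1$ of them without common zeros. Hence there are admissible $\Delta_0,\dots,\Delta_n$ with sum $1$.

We may assume $\ell(1)\neq0$. Expanding $1=(\sum\Delta_\nu)^{12k(n+1)}$, we find $\Delta=\Delta_\nu$ and a monomial $b$ of degree $12kn$ in $\Delta_0,\dots,\Delta_n$ with $|\ell(b\Delta^{12k})|\ge C^{-k}|\ell(1)|$. On the dense set $\{\Delta\ne0\}$ the $z_i$ are local coordinates and $\pa_i=\Delta^{-1}V_i$ are the coordinate fields. We have
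$$\pa_i\circ\Delta^s=\Delta^{s-2}\circ\big(\Delta V_i+sV_i(\Delta)\big),\qquad
\Delta^s\circ\pa_i=\big(\Delta V_i-(s-2)V_i(\Delta)\big)\circ\Delta^{s-2}.$$
So for words $Q,R$ of length $\le3k$, the operators $b\Delta^{6k}Q$ and $R\Delta^{6k}$ lie in $\mathcal D$ and are products of the required kind. Let $\mathcal P_k$ consist of all of them, for all choices of $\nu$ and $b$. The first part of the proof, applied to $P\mapsto\ell(b\Delta^{6k}P\Delta^{6k})$, gives the assertion for a submatrix, and hence for the whole matrix.\hfill$\square$\\

If $O'\Subset O\Subset X$ are open, we may apply Cauchy's estimate to one factor at a time, shrinking the domain by $c/k$ at each step. This gives
\begin{equation}\label{ce}
\sup_{O'}|P\phi|\le C^k\sup_O|\phi|\qquad(P\in\mathcal P_k,\ \phi\in\mathcal O(O)),
\end{equation}
with $C$ depending on $O$ and $O'$. To let $\mathcal P_k$ act on $L^2$ forms we need a regularization.

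\begin{lemma}\label{smooth}
Fix a Hermitian metric on $X$ and a compact set $K$. For small $\delta>0$ there are operators $S$ and $H$, of degrees $0$ and $-1$, which take $(0,j)$-forms on an open set $G$ to forms on any open $G'\subset K$ whose $\delta$-neighborhood lies in $G$. The operator $S$ is smoothing and commutes with $\opa$, we have $1-S=\opa H+H\opa$, and the $L^2$ operator norms satisfy
$$\|S\|+\|H\|\le C,\qquad \|PS\|+\|SP\|\le(k/\delta)^{Ck}\quad(P\in\mathcal P_k).$$
\end{lemma}

{\it Proof of the Lemma.} Let $\iota:X\to\C^{n'}$ be a closed embedding and $\pi$ a holomorphic retraction of a neighborhood of $X$ onto $X$ \cite{DG}. Choose a radial function $\eta$ on $\C^{n'}$ with integral $1$, supported in the ball of radius $c\delta$, such that $\|\pa^\alpha\eta\|_{L^1}\le C(C/\delta)^{|\alpha|}\alpha!^2$. By Newton's theorem, the Newtonian potential of the Dirac measure minus $\eta$ is supported in the same ball. Convolution with this potential, followed by a constant multiple of the formal adjoint of $\opa$, gives an operator $\tilde H$ with $1-\eta*=\opa\tilde H+\tilde H\opa$. Its kernel is bounded in $L^1$.

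Put $S=\iota^*(\eta*)\pi^*$ and $H=\iota^*\tilde H\pi^*$. For small $a\in\C^{n'}$, the map $x\mapsto\pi(x-a)$ is biholomorphic and close to the identity near $K$. By Minkowski's inequality, an operator $\iota^*(\eta'*)\,b\,\pi^*$, with $\eta'$ of small support and $b$ a bounded function, therefore has norm at most $C\|\eta'\|_{L^1}\sup|b|$. This bounds $S$ and $H$.

A holomorphic vector field $V$ on $X$ lifts to the holomorphic field
$$\tilde V(\zeta)=\big(d\pi_\zeta|_{T_{\pi(\zeta)}X}\big)^{-1}V(\pi(\zeta))$$
near $X$, and functions lift by $\pi^*$. So $P\in\mathcal P_k$ lifts to an operator $\tilde P$ with $\tilde P\pi^*=\pi^*P$ and $\iota^*\tilde P=P\iota^*$. Both $\tilde P$ and its transpose satisfy (\ref{ce}). Testing them on monomials, we find that $\tilde P=\sum b_\alpha\pa^\alpha=\sum\pa^\alpha\circ b'_\alpha$ with $|\alpha|\le Ck$ and $|b_\alpha|,|b'_\alpha|\le C^k$ near $K$. Letting the derivatives fall on $\eta$ gives the bounds for $PS$ and $SP$.\hfill$\square$\\

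The next two statements concern a band of level sets. Let $\rho$ be a locally Lipschitz function on $Y$, $\gamma$ a pluriharmonic function on $X$, and $t_0>0$. We assume that $K=\{z\in Y\mid\rho(z)\le t_0,\ \gamma(z)\le t_0\}$ is compact, and that
\begin{equation}\label{band}
\begin{array}{c}
\text{near }K\cap\{\rho\ge0\}\text{, the function }\rho\text{ is smooth and has}\\
\text{neither critical points nor points of index }q.
\end{array}
\end{equation}
Put $G_t=\{\rho<t,\ \gamma<t\}$, and fix a Hermitian metric with $|\pa\rho|=1$ near $K\cap\{\rho\ge0\}$. For a $(0,q)$-form $v\in\operatorname{Dom}\opa\cap\operatorname{Dom}\opa^*$ on $\{\rho<s\}$ we write
$$\en v^2=\|v\|^2+\|\opa v\|^2+\|\opa^*v\|^2 .$$
The following Morse inequality is the only place where the Levi condition is used. What matters is that the exponent of $1/d$ is smaller than $n$.

\begin{lemma}\label{morse}
Each point of $K$ has a neighborhood $O$ with the following property. For $0\le s\le t_0$ and $0<d,\eps\le\frac12$, there is a bounded operator $F$ on $L^2_{(0,q)}(\{\rho<s\})$, of rank at most $C\eps^{-3n-3}d^{-n+1/4}$, such that
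$$\|v-Fv\|_{\{\rho<s-d\}}\le\eps\,\en v$$
for all $v\in\operatorname{Dom}\opa\cap\operatorname{Dom}\opa^*$ which vanish outside $O$.
\end{lemma}

{\it Proof of the Lemma.} At a point where $\rho<0$, take $O\Subset\{\rho<0\}$. Then $\|\nabla v\|\le C\en v$ by G\aa rding's inequality, and a truncated Fourier series serves as $F$.

At any other point, take $O$ relatively compact in a chart on which $\rho$ is as in (\ref{band}) and $|\pa\rho|=1$. We use real coordinates $(y,\rho)$, an orthonormal frame $\omega^1,\dots,\omega^n=\pa\rho$ of $(1,0)$-forms, and the dual frame $L_1,\dots,L_n$. Write $v=\sum v_J\ol\omega^J$. By H\"ormander's density lemma \cite{H}, \cite[Lemma 4.3.2]{CS}, we may assume that $v$ is smooth up to $\{\rho=s\}$. The boundary condition says that $v_J=0$ there if $n\in J$.

It is enough to achieve, for small $\eps$, the error $C\eps\en v$ on the single layer $Z=\{s-2d\le\rho<s-d\}$, with rank at most $C\eps^{-3n-3}d^{-n+1/3}$. Indeed, $O\cap\{\rho<s-d\}$ is covered by $C\log(1/d)$ dyadic layers, and we may replace $\eps$ by $\eps/(C\log(1/d))$. Put $\Lambda=1/(\eps d)$.

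{\it Step 1: localization.} Let $v'$ be obtained by mollifying the $v_J$ in the variables $y$ at scale $1/\Lambda$. This preserves the boundary condition. In our frame, the coefficient of $\pa/\pa\rho$ in $\opa\oplus\opa^*$ is a constant injective matrix. Friedrichs' lemma therefore gives $\en{v'}\le C\en v$, and solving for the normal derivative gives $\|\nabla v'\|\le C\Lambda\en v$. G\aa rding's inequality for $(s-\rho)v$ gives $\|(s-\rho)\nabla v\|\le C\en v$. Hence
$$\|v-v'\|_Z\le C(\Lambda d)^{-1}\en v=C\eps\en v .$$
Take a partition of unity $\{\zeta_\nu\}$ with bounded overlap, with supports of diameter at most $C\Lambda^{-1/3}$ and $|\nabla\zeta_\nu|\le C\Lambda^{1/3}$. For $w=\zeta_\nu v'$ put
$$e_\nu^2=\|w\|^2+\Lambda^{-2/3}\en w^2+\Lambda^{-2}\|\nabla w\|^2 .$$
Then $\sum e_\nu^2\le C\en v^2$. The trace inequality gives $\int_{\rho=s}|w|^2dS\le C\Lambda e_\nu^2$, where $dS=dV/d\rho$.

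{\it Step 2: each coefficient has a good direction.} Fix $\nu$. After a constant unitary change of $L_1,\dots,L_{n-1}$, the Levi matrix $c_{jl}=\pa\opa\rho(L_j,\ol L_l)$, $j,l<n$, is diagonal at one point of $\operatorname{supp}\zeta_\nu$, with entries $\mu_j$. We use the two standard identities of the $\opa$-Neumann problem (\cite[\S3.1]{H}, \cite[\S5.3]{CS}):
\begin{align*}
\|\opa w\|^2+\|\opa^*w\|^2&=\sum_{J}\sum_{j\le n}\|\ol L_jw_J\|^2+\sum_{|I|=q-1}\sum_{j,l<n}\int_{\rho=s}c_{jl}\,w_{jI}\ol{w_{lI}}\,dS+O(E),\\
\|L_jw_J\|^2&=\|\ol L_jw_J\|^2+\int_{\rho=s}c_{jj}|w_J|^2dS+O(E)\qquad(j<n),
\end{align*}
where $E=\|w\|\,(\en w+\sum\|\ol L_jw_J\|)$. The first gives $\sum\|\ol L_jw_J\|^2\le C\Lambda e_\nu^2$, so $E\le C\Lambda^{1/2}e_\nu^2$. With the second we get
\begin{equation}\label{all}
\|L_jw_J\|+\|\ol L_jw_J\|\le C\Lambda^{1/2}e_\nu\qquad\text{for all }j<n.
\end{equation}
Freezing the $c_{jl}$ causes an error $O(\Lambda^{2/3}e_\nu^2)$. With $\sigma_J=\int_{\rho=s}|w_J|^2dS$, the second identity becomes
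$$\|L_jw_J\|^2=\|\ol L_jw_J\|^2+\mu_j\sigma_J+O(\Lambda^{2/3}e_\nu^2).$$
Substituting this into the first, we obtain
$$\sum_J\Big(\sum_{j<n,\ j\notin J}\|\ol L_jw_J\|^2+\sum_{j<n,\ j\in J}\|L_jw_J\|^2\Big)\le C\Lambda^{2/3}e_\nu^2 .$$
If $n\in J$, then $\sigma_J=0$. If $n\notin J$, then, because the point does not have index $q$, there is a $j<n$ such that either $j\in J$ and $\mu_j\ge0$, or $j\notin J$ and $\mu_j\le0$. In every case the last two formulas show that
\begin{equation}\label{one}
\|L_jw_J\|+\|\ol L_jw_J\|\le C\Lambda^{1/3}e_\nu\qquad\text{for some }j=j(\nu,J)<n.
\end{equation}

{\it Step 3: counting.} Fix $\nu$ and $J$, and let $T_1,\dots,T_{2n}$ be the real and imaginary parts of $L_1,\dots,L_n$. Put $a_l=\eps\Lambda^{-1/3}$ for the two fields coming from $L_{j(\nu,J)}$, $a_l=\eps\Lambda^{-1}$ for the two coming from $L_n$, and $a_l=\eps\Lambda^{-1/2}$ for the others. By (\ref{all}) and (\ref{one}), $a_l\|T_lw_J\|\le C\eps e_\nu$ for all $l$.

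For $x\in Z_\nu=Z\cap\operatorname{supp}\zeta_\nu$, let $Aw_J(x)$ be the mean of $w_J(e^{t_1T_1}\cdots e^{t_{2n}T_{2n}}x)$ over $|t_l|\le a_l$. The paths involved stay in $\{\rho<s\}$, since $L_j\rho=0$ for $j<n$ and $\eps\Lambda^{-1}=\eps^2d$. Integration along them gives $\|w_J-Aw_J\|_{Z_\nu}\le C\eps e_\nu$.

The $t_l$ are coordinates near $x$, with Jacobian bounded above and below. So the kernel of $A$ is bounded by $C/\prod a_l$, and has integral $1$ in the second variable. The square of the Hilbert--Schmidt norm of $A$ is thus at most
$$C\operatorname{vol}(Z_\nu)\Big/\prod a_l=C\operatorname{vol}(Z_\nu)\,\eps^{-2n}\Lambda^{n+2/3}.$$
Discarding the singular values $\le\eps$ costs a further error $\eps e_\nu$, and leaves an operator whose rank is at most $\eps^{-2}$ times this number. Now sum over $J$ and $\nu$. The total error on $Z$ is at most $C\eps\en v$. As $\sum\operatorname{vol}(Z_\nu)\le Cd$, the total rank is at most $C\eps^{-2n-2}d\Lambda^{n+2/3}\le C\eps^{-3n-3}d^{-n+1/3}$.\hfill$\square$\\

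We now compare the counts of Lemmas \ref{bern} and \ref{morse}. Let $\mathcal E(G)$ be the space of forms $f\in L^2_{(0,q)}(G)$ with $\opa f\in L^2$.

\begin{proposition}\label{key}
Assume (\ref{band}), and let $0\le t'<t\le t_0$.
\begin{enumerate}
\item Every $\opa$-closed $f\in\mathcal E(G_t)$ has a square integrable primitive on $G_{t'}$.
\item If $\gamma$ is a negative constant, then for every $f\in\mathcal E(G_t)$ there is $f'\in\mathcal E(G_{t'})$ with $\opa f'=\opa f$ and $\|f'\|_{G_{t'}}\le C\|\opa f\|_{G_t}$.
\end{enumerate}
\end{proposition}

{\it Proof of the Proposition.} Let $\kappa>0$ be small, depending only on $n$. For large $\tau$ put
$$\delta=\tau^{-\kappa},\qquad m=\lceil\tau/\delta\rceil,\qquad k=\lceil\tau\delta\rceil .$$
Let $4\delta\le t\le t_0$ and $s=t-\delta$. If $\gamma$ is a negative constant, put $\psi=\tau/m$. Otherwise put $\psi=s-\delta-\gamma$. In both cases $\psi$ is pluriharmonic and uniformly bounded on $K$, and
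\begin{equation}\label{psi}
m\psi\ge\tau\ \text{ on }G_{s-2\delta},\qquad \psi\le0\ \text{ on }\{\gamma\ge s-\delta\}.
\end{equation}
Let $B=\max(e^\tau,\sup_Ke^{m\psi})$, so that $B=e^\tau$ in the first case. On $\mathcal E(G)$ we define
$$\|f\|_{+,G}^2=\|f\|^2+B^2\|\opa f\|^2,\qquad
\|f\|_{-,G}^2=\min_{u\in\operatorname{Dom}\opa}\big(e^{2\tau}\|f-\opa u\|^2+\|u\|^2\big).$$
The heart of the matter is the estimate
\begin{equation}\label{est}
\|f\|_{-,G_{t-4\delta}}\le e^{\tau/4}\,\|f\|_{+,G_t},
\end{equation}
which we prove for all large $\tau$, uniformly in $t$.

{\it Step 1: crossing one thin layer.} For $0\le j\le m$ let
$$W_j=\{\rho<s-j\delta/m,\ \gamma<s\}.$$
Write $\psi_-=\min(\psi,0)$, and define a Hermitian norm on $\mathcal E(W_j)$ by
$$|f|_j^2=\min_{u\in\operatorname{Dom}\opa}\big(\|e^{j\psi}(f-\opa u)\|^2+\|e^{j\psi_-}u\|^2\big)+B^2\|\opa f\|^2 .$$
Then $|f|_0\le\|f\|_{+,G_s}$ and $|f|_{j+1}\le C|f|_j$. By (\ref{psi}), $\|f\|_{-,G_{s-2\delta}}\le|f|_m$. We claim that
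\begin{equation}\label{step}
|f|_{j+1}\le(1+C\delta^2)\,|f|_j
\end{equation}
on a subspace of codimension at most $N=C\delta^{-C_n}\tau^{n-1/4}$, where $C_n$ depends only on $n$.

The minimizer $u$ and the form $h=f-\opa u$ depend linearly on $f$. The Euler equation says that $e^{2j\psi}h\in\operatorname{Dom}\opa^*$ and $\opa^*(e^{2j\psi}h)=e^{2j\psi_-}u$. Locally $e^{j\psi}=|a|$ with $a$ holomorphic, and $\opa^*$ commutes with multiplication by $1/\ol a$. Hence
$$|\opa^*(ah)|\le e^{j\psi_-}|u|,\qquad|\opa(ah)|\le B|\opa f| .$$
Let $\{\chi_i\}$ be a fixed finite partition of unity on $K$, subordinate to simply connected neighborhoods as in Lemma \ref{morse}. Let $\theta$ be a cutoff function equal to $1$ on $\{\gamma\le s-\delta\}$ and to $0$ on $\{\gamma\ge s-\delta/2\}$, with $|d\theta|\le C/\delta$ on $K$. The forms $v_i=\chi_i\theta ah$, extended by zero, belong to $\operatorname{Dom}\opa\cap\operatorname{Dom}\opa^*$ on $\{\rho<s-j\delta/m\}$, and $\en{v_i}\le C\delta^{-1}|f|_j$.

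Let $F_i$ be the operators of Lemma \ref{morse} for $d=\delta/m$ and $\eps=\delta^2$. The equations $F_iv_i=0$ define a subspace of codimension at most $N$, on which
$$\|\theta e^{j\psi}h\|_{W_{j+1}}\le C\delta|f|_j .$$
Where $\theta\ne1$ we have $\psi\le0$. Therefore
$$\|e^{(j+1)\psi}h\|^2_{W_{j+1}}\le\|e^{j\psi}h\|^2_{W_j}+C\delta^2|f|_j^2 .$$
Since $e^{(j+1)\psi_-}\le e^{j\psi_-}$, using the same $u$ in $|f|_{j+1}$ proves (\ref{step}).

{\it Step 2: crossing all $m$ layers.} Consider any $N_k$-dimensional subspace of $\mathcal E(G_s)$. By Step 1 and the min-max principle, the Gram determinant of $|\cdot|_{j+1}$ on this subspace is at most $C^{2N}(1+C\delta^2)^{2N_k}$ times that of $|\cdot|_j$. Multiplying these inequalities, we see that the subspace contains an $f\ne0$ with
$$\|f\|_{-,G_{s-2\delta}}\le\Gamma\|f\|_{+,G_s},\qquad\Gamma=C^{mN/N_k}(1+C\delta^2)^m .$$
By the spectral theorem, the restriction map
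\begin{equation}\label{res}
(\mathcal E(G_s),\|\cdot\|_+)\longrightarrow(\mathcal E(G_{s-2\delta}),\|\cdot\|_-)
\end{equation}
is therefore the sum of an operator of rank $<N_k$ and an operator of norm $\le\Gamma$. Since $N_k\ge c(\tau\delta)^n$, we have
$$\log\Gamma\le C\delta^{-C_n-n-1}\tau^{3/4}+C\tau\delta=o(\tau),$$
provided $\kappa$ is small enough.

{\it Step 3: removing the finite rank part.} Take $S$ and $H$ from Lemma \ref{smooth}, with $c\delta$ in place of $\delta$, so that each of them lowers the level by at most $\delta$. For $Q,R\in\mathcal P_k$ the operators $RS$ and $SQ$ commute with $\opa$. Hence
$$RS:\mathcal E(G_t)\to\mathcal E(G_s)\qquad\text{and}\qquad SQ:\mathcal E(G_{s-2\delta})\to\mathcal E(G_{t-4\delta})$$
have norm at most $(k/\delta)^{Ck}$, the first for $\|\cdot\|_+$ and the second for $\|\cdot\|_-$.

Given $f\in\mathcal E(G_t)$, choose a linear functional $\lambda$ of norm $\le1$ on $(\mathcal E(G_{t-4\delta}),\|\cdot\|_-)$ with $\lambda(S^2f)=\|S^2f\|_-$. Put $\ell(P)=\lambda(SPSf)$ for $P\in\mathcal D$. The number $\ell(QR)$ is obtained by applying first (\ref{res}) and then $\lambda\circ SQ$ to $RSf$. By Step 2, the matrix $(\ell(QR))$ differs from a matrix of rank $<N_k$ by a matrix of norm at most $(k/\delta)^{Ck}\Gamma\|f\|_+$. Since $k\log(k/\delta)=o(\tau)$, Lemma \ref{bern} gives
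$$\|S^2f\|_-=|\ell(1)|\le(k/\delta)^{Ck}\,\Gamma\,\|f\|_+= e^{o(\tau)}\|f\|_+ .$$
Finally, $f-S^2f=\opa(1+S)Hf+(1+S)H\opa f$, so $\|f-S^2f\|_-\le C\|f\|_+$. This proves (\ref{est}).

{\it Step 4: iteration.} Put $\tau_i=2^i\tau_0$, with $\tau_0$ so large that $4\sum\tau_i^{-\kappa}<t-t'$. Then we can apply (\ref{est}) once with each $\tau_i$, in any order, without leaving the levels above $t'$.

Let $f=f_0$ be $\opa$-closed. Using $\tau_0,\tau_1,\dots$ in turn, we obtain $u_i$ and $f_{i+1}=f_i-\opa u_i$ with
$$\|u_i\|\le e^{\tau_i/4}\|f_i\|,\qquad\|f_{i+1}\|\le e^{-3\tau_i/4}\|f_i\| .$$
Thus $f_i\to0$ and $\|u_{i+1}\|\le e^{-\tau_i/4}\|f\|$. The series $\sum u_i$ converges on $G_{t'}$ to a primitive of $f$.

For part 2 we may assume $\|\opa f\|=1$. Choose $i\geq1$ with $\|f\|\le e^{\tau_i}$. Since now $B=e^\tau$, estimate (\ref{est}) with $\tau=\tau_i$ gives $u$ with
$$\|f-\opa u\|\le2e^{\tau_i/4}\le e^{\tau_{i-1}} .$$
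Repeating this with $\tau_{i-1},\dots,\tau_1$, we reach a form $f'$ with $\opa f'=\opa f$ and $\|f'\|\le e^{\tau_0}$.\hfill$\square$\\

It remains to pass from relatively compact subsets to the whole domain. The usual Runge approximation is not available here, and Lemma \ref{bern} takes its place.

\begin{lemma}\label{limit}
Let $G\subset X$ be open and $j\ge1$. A smooth $(0,j)$-form $f$ which is $\opa$-exact on every relatively compact open subset of $G$ is $\opa$-exact on $G$.
\end{lemma}

{\it Proof of the Lemma.} Let $O_1\Subset O_2\Subset\cdots$ exhaust $G$, and let $Z_\nu$ be the Fr\'echet space of smooth $\opa$-closed $(0,j-1)$-forms on $O_\nu$. Fix $\mu$. For $\nu>\mu$ let $E_\nu$ be the closure of $Z_\nu$ in $Z_\mu$. These spaces decrease and are invariant under $\mathcal D$. They contain the exact forms, since primitives can be cut off. We claim that the sequence $E_\nu$ is eventually constant.

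Suppose that $E_{\nu_i}\ne E_{\nu_i+1}$ for $\nu_1<\dots<\nu_L$. Choose $v_i\in Z_{\nu_i}$ and continuous functionals $\lambda_i$ on $Z_\mu$ with $\lambda_i(v_i)=1$ and $\lambda_i=0$ on $E_{\nu_i+1}$. The matrix $\mathcal M_k$ with entries $\lambda_i(QRv_{i'})$, where $1\le i,i'\le L$ and $Q,R\in\mathcal P_k$, is block triangular. By Lemma \ref{bern}, each diagonal block has $N_k$ singular values $\ge C^{-k}$. Compress $\mathcal M_k$ to the corresponding singular vectors and take the determinant. This shows that the $LN_k$ largest singular values of $\mathcal M_k$ have geometric mean at least $C^{-k}$.

For an upper bound, take a finite family $\mathcal B_0$ of coordinate balls in $O_{\mu+1}$, with successive concentric shrinkings $\mathcal B_1,\dots,\mathcal B_4$ which still cover $\ol O_\mu$. Let $\mathcal Z_a$ be the Hilbert space of square integrable holomorphic \v Cech $(j-1)$-cocycles of $\mathcal B_a$. The Dolbeault isomorphism commutes with $\mathcal D$. It turns $v_i$ into an element of $\mathcal Z_1$, and, by means of a partition of unity, $\lambda_i$ into a bounded functional on $\mathcal Z_4$.

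By (\ref{ce}), the maps $R:\mathcal Z_1\to\mathcal Z_2$ and $Q:\mathcal Z_3\to\mathcal Z_4$ have norm at most $C^k$. The $l$-th singular value of the restriction $\mathcal Z_2\to\mathcal Z_3$ is at most $Ce^{-cl^{1/n}}$. Indeed, vanishing to order $e$ at a fixed, sufficiently dense finite set imposes at most $Ce^n$ conditions and gains a factor $2^{-e}$. So the $l$-th singular value of $\mathcal M_k$ is at most $C_LC^ke^{-cl^{1/n}}$, where only $C_L$ depends on $L$, the $v_i$ and the $\lambda_i$. Comparing the two bounds, we get
$$(LN_k)^{1/n}\le C(k+\log C_L).$$
Letting $k\to\infty$ shows that $L$ is bounded, which proves the claim.

After passing to a subsequence, we may thus assume that for each $\mu$ all the $Z_\nu$, $\nu>\mu$, have the same closure in $Z_\mu$. Let $u_\mu$ be a primitive of $f$ on $O_{\mu+1}$. Any primitive on $O_{\mu+2}$ can then be corrected by an element of $Z_{\mu+2}$ to a primitive $u_{\mu+1}$ with $\|u_{\mu+1}-u_\mu\|_{\mathcal C^\mu(\ol O_{\mu-1})}\le2^{-\mu}$. The $u_\mu$ converge to a primitive on $G$.\hfill$\square$\\

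{\it Proof of the theorem.} If $Y=X$, we take $g\equiv-1$. Let $\Omega'\Subset\Omega$ be open. Choose a smooth strictly plurisubharmonic exhaustion function $\Phi$ of $X$, and a regular value $R$ such that $\Phi<R-1$ on $\ol{\Omega'}\cup\ol M$. Choose $\eps\in(0,\frac12)$ with $g<-2\eps$ on $\Omega'$. The set $K_0=\{\Phi\le R+1,\ g\le-\eps\}$ is compact in $Y$. So for small $\eps'>0$ we have $r<-\eps'$ on $\Omega'$ and
$$K_0\cap\{|r|\le\eps'\}\subset U\cap\{\Phi<R-1,\ dr\ne0\}.$$
Put
$$\rho=\max(r+\eps',\Phi-R),\qquad\gamma=g+2\eps,$$
and take $0<t_0<\min(\eps,\eps')$ so small that $\Phi$ has no critical value in $[R,R+t_0]$. Then $K$ is a compact subset of $\Omega$, and $\Omega'\subset G_0$. Near a point of $K\cap\{\rho\ge0\}$, either $\rho=r+\eps'$ and we are in $U\cap\Omega$, or $\rho=\Phi-R$ and all points have index $0$. Hence (\ref{band}) holds.

By part 1 of Proposition \ref{key}, a smooth $\opa$-closed $(0,q)$-form on $\Omega$ has an $L^2$ primitive on $\Omega'$. It then has a smooth one, since currents and smooth forms compute the same cohomology. Lemma \ref{limit} gives $H^{0,q}(\Omega)=0$.

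Now let $Y=X$, and suppose that $\opa f_\nu\to F$ in $\mathcal C^\infty_{(0,q+1)}(\Omega)$. By part 2, the forms $\opa f_\nu$ have primitives on $\Omega'$ which are bounded in $L^2$. A weak limit of these is a primitive of $F$ on $\Omega'$. By Lemma \ref{limit}, $F$ is exact on $\Omega$.\hfill$\square$\\

Together, Theorems \ref{nec} and \ref{main} give the equivalence announced in the introduction.

\begin{corollary}\label{equiv}
Let $\varphi$ be a smooth real function on an open subset of $X$, let $a<b\le\infty$, and assume that $\{\varphi\le t\}$ is compact for all $t<b$. Put $\Omega_t=\{\varphi<t\}$. The following are equivalent.
\begin{enumerate}
\item The function $\varphi$ has no point of index $q$ in $\{a<\varphi<b\}$.
\item For every $t\in(a,b]$, $H^{p,q}(\Omega_t)=0$ and $H^{p,q+1}(\Omega_t)$ is Hausdorff.
\end{enumerate}
\end{corollary}

{\it Proof.} By Theorem \ref{nec}, 2 implies 1. Assume 1. If $t\in(a,b)$ is a regular value, apply Theorem \ref{main} to a smooth function $r$ on $X$ which equals $\varphi-t$ near $\{\varphi\le t\}$ and is positive elsewhere. By Sard's theorem, any other $\Omega_t$ is an increasing union of such domains. Both properties pass to the union by Lemma \ref{limit}.\hfill$\square$\\

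We turn to the Cauchy problem and the tangential equation. Suppose first that $r$ is plurisubharmonic near $M$, as in \cite[Theorem 2.2]{BH}. Then Theorem \ref{main}, applied to $-r$, and (i) give $H^{p,s}_D(Y)=0$ for $2\le s\le n-1$. This is the hyperfunction counterpart of that theorem, and it needs no strict pseudoconvexity along the edge. For Levi forms of arbitrary signature we get conditions on $M$ alone under the following assumption:
\begin{equation}\label{trans}
\begin{array}{c}
\text{near the set of points of }M\text{ where the Levi form is degenerate,}\\
\text{there is a holomorphic vector field }Z\text{ with }\operatorname{Re}Zr>0.
\end{array}
\end{equation}
This is no restriction on the Levi form. In $\C^n$ it holds, with a constant field, if $M$ is a graph over part of a real hyperplane. It holds with the radial field if $M$ bounds a strictly starshaped domain.

\begin{corollary}\label{tang}
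Assume (\ref{trans}).
\begin{enumerate}
\item If $M$ has no point of index $q$, then $H^{p,q}(\Omega)=0$.
\item If $2\le s\le n$ and $M$ has no point of index $n-s$, then $H^{p,s}_D(Y)=0$. That is, the Cauchy problem (\ref{cauchy}) is solvable in hyperfunctions for all $\opa$-closed data of bidegree $(p,s)$.
\item If $M$ has no point of index $q$ or $n-1-q$, then $H^{p,q+1}_M(Y)=0$.
\end{enumerate}
If $Y=X$, each of the three hypotheses is equivalent to its conclusion together with the Hausdorff property of the same cohomology in the next degree.
\end{corollary}

{\it Proof.} Patch $\operatorname{Re}Z$ with the gradient of $r$ to a smooth vector field along which $r$ increases near $M$, and which equals $\operatorname{Re}Z$ near the degenerate points. We may assume that, near $M$, the function $r$ is the time of the flow of this field, measured from $M$. Near a degenerate point, the level sets of $r$ are then biholomorphic images of pieces of $M$. Near a nondegenerate point the index is constant. Hence every index which occurs in a suitable neighborhood of $M$ already occurs on $M$. A point has index $j$ for $-r$ exactly when it has index $n-1-j$ for $r$. It remains to apply Theorems \ref{nec} and \ref{main} to $r$ and $-r$, and to use (i) and (ii).\hfill$\square$

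\section{Dented eggs, and a worm}

Let $n\ge4$, write the points of $\C^n$ as $(z,w)$ with $z\in\C^{n-1}$, and put
$$e(z)=|z_1|^{m_1}+\dots+|z_{n-1}|^{m_{n-1}},\qquad\varphi=(e(z)-1)^2+|w|^2,$$
where the $m_j$ are positive even integers. For $t>1$ the domain $\Omega_t=\{\varphi<t\}$ has smooth connected boundary. It is an egg whose shell has been pushed in along the circle $z=0$. The complex Hessian of $\varphi$ is
$$2(e-1)\,\pa\opa e+2|\pa e|^2+|dw|^2 .$$
Where $e\ge1$ it is positive semidefinite. Where $e<1$ it is negative semidefinite on the complex tangent subspace $\{\pa e=dw=0\}$, which has dimension at least $n-2$. So the only indices that can occur are $0$, $n-2$ and $n-1$, and Corollary \ref{equiv} gives
\begin{equation}\label{egg}
H^{p,q}(\Omega_t)=0\ \text{ for }1\le q\le n-3,\qquad H^{p,n-2}(\Omega_t)\text{ is Hausdorff.}
\end{equation}

The shell has strictly pseudoconvex points. At the points where $e<1$ and all $z_j\neq0$ it has at least $n-2$ negative eigenvalues. Along the rim $e=1$ of the dent, the index jumps over all the degrees $1,\dots,n-3$ at once. On a connected compact boundary, weak $Z(q)$ forces at least $n-q$ nonnegative eigenvalues everywhere \cite[Section 2]{HR1}. So for $q\le n-3$ neither $Z(q)$ nor weak $Z(q)$ holds on this shell, or on any $\mathcal C^2$-small perturbation of it.

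The symmetry of the egg plays no role, and one may dent it much more freely. Let $e$ be any smooth plurisubharmonic function on $X$, let $h:X\to\C^l$ be holomorphic, and let $\varphi=F(e,h)$ be an exhaustion function, with $F$ an {\it arbitrary} smooth function. On the subspace $\{\pa e=dh=0\}$ the Levi form of $\varphi$ is a real multiple of $\pa\opa e$. It is thus semidefinite there, with a sign that may vary from point to point. Hence no index $q$ with $l<q<n-1-l$ occurs, and $H^{p,q}(\{\varphi<t\})=0$ for these $q$ and all $t$.

Finally we show that (\ref{trans}) cannot be dropped from the last assertion of Corollary \ref{tang}. Let $\eta\ge0$ be a smooth convex function on $\mathbb R$ which vanishes exactly on $[0,2\pi]$. Consider the following version of the worm of Diederich and Forn\ae ss \cite{DF}:
$$W=\big\{z\in\C^3\ \big|\ z_2\neq0,\ |z_1+e^{i\log|z_2|^2}|^2+|z_3|^2+\eta(\log|z_2|^2)<1\big\}.$$
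It is smoothly bounded. It is pseudoconvex, because its defining function becomes plurisubharmonic after multiplication by a local branch of $e^{\arg z_2^2}$. So the boundary of $\Omega=\C^3\setminus\ol W$ has no point of index $1$.

Suppose that $H^{3,1}(\Omega)=0$ and that $H^{3,2}(\Omega)$ is Hausdorff. By Serre duality \cite{Se}, $H^2_c(\Omega,\mathcal O)=0$, and hence $H^1(\ol W,\mathcal O)=0$. (For this link between a hole and its complement, see \cite{FLS} and the work of Trapani discussed there.) Consequently, every function holomorphic near $\ol W\cap\{z_1=-1\}$ in the hyperplane $z_1=-1$ extends holomorphically to a neighborhood of $\ol W$. This slice misses $\{\log|z_2|^2=\pi\}$. So there is an $f$, holomorphic near $\ol W$, such that $f(-1,z_2,0)$ equals $0$ for $|z_2|=1$ and $1$ for $|z_2|=e^\pi$. The function
$$I(z_1)=\int_{|z_2|=e^\pi}f(z_1,z_2,0)\,\frac{dz_2}{z_2}-\int_{|z_2|=1}f(z_1,z_2,0)\,\frac{dz_2}{z_2}$$
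is holomorphic near the disc $|z_1+1|\le1$. It vanishes near $z_1=0$, since $\ol W$ contains the annulus $\{z_1=z_3=0,\ 1\le|z_2|\le e^\pi\}$. But $I(-1)=2\pi i$, a contradiction.

Thus the Levi form of a single hypersurface does not always decide the matter. By Theorem \ref{main}, every smooth defining function of $\Omega$ has points of index $1$ in $\Omega$ arbitrarily close to the worm, although there is none on its boundary.

\end{document}
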